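\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\finito}{\hspace*{\fill}$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Bounded indistinguishability of sources of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two random vectors in $\{0,1\}^n$ are {\em $k$-indistinguishable} if they have the same marginal on every set of $k$ coordinates. A {\em source of degree $d$} is the image of uniform bits under a polynomial map of degree at most $d$ over $\F_2$. Bogdanov, Dinesh, Filmus, Ishai, Kaplan and Srinivasan asked for the least degree at which the OR function can tell apart two $\Theta(\sqrt n)$-indistinguishable sources with constant advantage. They placed it between $\omega(1)$ and $O(\log n)$. We prove that it is $\Theta(\log n)$. In fact, $2^{d+O(\sqrt d)}$-indistinguishable sources of degree $d$ fool OR with any given constant error. For fixed $d$, error $\e$ needs only $k=O(\log^{(d+1)/2}(1/\e))$. We also show that no such theorem holds for constant-depth circuits: there are $n^{1/7}$-indistinguishable sources of degree $4$ which an $\AC$ circuit tells apart with exponentially small error. The bounds for OR come from a mean-square estimate over the cosets of a small linear code, combined with a dimension count. The construction uses Gaussian weights, exponential sums of cubic polynomials, and randomized encodings.
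\end{abstract}

\section{Introduction}

Polylogarithmic independence fools DNF formulas \cite{Baz09} and, more generally, $\AC$ circuits, i.e., circuits of constant depth and polynomial size \cite{Bra10}. These theorems compare a distribution with the uniform one. In secret sharing and in leakage-resilient cryptography one has to compare two distributions, neither of which is uniform.

Call random vectors $X,Y\in\{0,1\}^n$ {\em $k$-indistinguishable} if their projections to any $k$ coordinates are identically distributed. The {\em advantage} of a Boolean test $f$ is $|\Pr[f(X)=1]-\Pr[f(Y)=1]|$. Bogdanov, Ishai, Viola and Williamson \cite{BIVW16} observed that, by linear programming duality, the best advantage is governed by the approximate degree of $f$. Since OR has approximate degree $\Theta(\sqrt n)$ \cite{NS94}, it has constant advantage on some $\Omega(\sqrt n)$-indistinguishable pair.

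Duality says nothing about how hard that pair is to sample, whereas the distributions which occur in cryptographic protocols often have simple samplers. This led Bogdanov, Dinesh, Filmus, Ishai, Kaplan and Srinivasan \cite{BDF22} to ask whether OR, or $\AC$, can distinguish {\em simple} sources. A {\em source of degree $d$} is a vector $(g_1(x),\ldots,g_n(x))$, where the seed $x$ is uniform in $\F_2^m$, $m$ is arbitrary, and the $g_i$ are polynomials of degree at most $d$. The results of \cite{BDF22} go in two directions.

On the side of constructions, there are $\Omega(\sqrt n)$-indistinguishable sources of degree $O(\log n)$ on which OR has constant advantage.

On the side of impossibility, there is a function $f(d,\e)$ such that OR has advantage at most $\e$ on $f(d,\e)$-indistinguishable sources of degree $d$. One can take $f(1,\e)=\lceil\log(1/\e)\rceil+1$ and $f(2,\e)=O(\log^{10}(1/\e))$. For general $d$ the bound is qualitative, and shows that the degree in the construction above must be $\omega(1)$. Determining the least possible degree was left as an open problem. For $\AC$ tests, no impossibility result was obtained even in degree $1$, where one would settle a conjecture of Servedio and Viola \cite{SV12}.

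\subsection{Contribution}

We determine the order of the least degree for OR, and we show that for $\AC$ it is bounded by a constant. Logarithms are to base $2$.

\begin{theorem}\label{sumth}
Let $X,Y$ be $k$-indistinguishable sources of degree $d\geq1$ on $\{0,1\}^n$.
\begin{itemize}
\item[a)] {\em (Constant advantage)} If OR has advantage $\Omega(1)$, then $d\geq\log k-O(\sqrt{\log k})$. Hence the least degree of $\Theta(\sqrt n)$-indistinguishable sources on which OR has constant advantage is $\Theta(\log n)$.
\item[b)] {\em (Constant degree)} If $d=O(1)$ and OR has advantage more than $\e$, where $0<\e<1/2$, then $k=O(\log^{(d+1)/2}(1/\e))$.
\end{itemize}
In the opposite direction:
\begin{itemize}
\item[c)] {\em (Constant-depth circuits)} For all large $n$, there are $n^{1/7}$-indistinguishable sources of degree $4$ on which an $\AC$ circuit has advantage $1-2^{-n^{\Omega(1)}}$.
\end{itemize}
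\end{theorem}

The upper bound $O(\log n)$ in (a) is the construction of \cite{BDF22}; the lower bound is new. Part (b) lowers the exponent for quadratic sources from $10$ to $3/2$, and gives a polylogarithmic bound in every degree. Part (c) lowers the degree that suffices against $\AC$ from $O(\log n)$ to $4$. To our knowledge, no constant degree was known to suffice. We do not settle degrees $1,2,3$ for $\AC$.

\subsection{Proof technique}

Parts (a) and (b) rest on a second-moment estimate resembling one in Bazzi's work on weight distributions of cosets \cite{Baz15}. A small linear code may look nothing like the whole cube, but its random coset does, and in mean square the error is an explicit sum over the dual code. Bazzi applies this to functions of the Hamming weight. We apply it in the seed space, to the events ``$g_i$ is the first polynomial that does not vanish''. The mean-square identity shows that a random coset of a code of dimension $r$ is likely to meet every such event of probability at least $2^{-r}$. On the other hand, no coset meets more than $\binom r{\leq d}$ of them, because the corresponding polynomials are linearly independent on it. Hence a few of the $g_i$ account for almost all of the OR, and a low-degree approximation finishes the proof. The idea of ranking rules by how often they fire first, and of counting those which survive a restriction, is due to Lovett, Wu and Zhang \cite{LWZ21}. We compare with their work in Section \ref{compS}.

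In Part (c), the difficulty is that the marginals must agree {\em exactly}. As in \cite{BDF22}, we use mixtures of i.i.d.\ bits, so we need two distributions of the mixing parameter with equal moments. Gaussian weights match the moments up to an exponentially small error, and they factor into logarithmically many constants. The bias of a cubic polynomial can encode a long block of binary digits. We use this both to realize the constants and to cancel the error.

\subsection{Paper outline}

Section \ref{resS} states the results and derives the bounds for OR from a single inequality. Section \ref{appS} gives applications and open questions. Section \ref{preS} recalls the mean-square identity, and Section \ref{mainS} proves the inequality. Section \ref{acS} contains the construction of degree $4$. Section \ref{compS} compares with decision list compression and discusses tightness.

\section{Statement of the main results}\label{resS}

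Write $U_m$ for the uniform distribution on $\F_2^m$, and $\binom r{\leq d}=\sum_{i\leq d}\binom ri$. For $d\geq1$ and $0<\e<1/2$, put $\lambda=\ln(2/\e)$ and
\[
r(d,\e)=\left\lceil 2d+2\sqrt{d\lambda}+2\lambda\right\rceil,\qquad K(d,\e)=2\binom{r(d,\e)}{\leq d}.
\]
With $r=r(d,\e)$ we have $(r-2d)^2\geq2\lambda(r-2d)+4d\lambda=2\lambda r$. So Hoeffding's inequality gives
\begin{equation}\label{hoef}
K(d,\e)\leq 2\cdot2^r e^{-(r-2d)^2/(2r)}\leq\e\,2^r .
\end{equation}
Thus $K(d,\e)\leq4^d2^{O(\sqrt d)}$ for fixed $\e$. For fixed $d$, $K(d,\e)\leq2(r+1)^d=O(\log^d(1/\e))$.

\begin{theorem}[OR bound]\label{orth}
There is an absolute constant $C$ with the following property. Let $X,Y$ be $k$-indistinguishable sources of degree $d\geq1$, and let $0<\e<1/2$.
\begin{itemize}
\item[a)] If $k\geq K(d,\e)$, then OR has advantage at most $\e$.
\item[b)] If $k\geq C\sqrt{K(d,\e)\log(1/\e)}$, then OR has advantage at most $3\e$.
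\end{itemize}
\end{theorem}

Parts (a) and (b) of Theorem \ref{sumth} follow from (b) and the two estimates of $K$. For instance, constant advantage forces $k\leq2^{d+O(\sqrt d)}$. Part (c) is contained in the next theorem, which is proved in Section \ref{acS}.

\begin{theorem}[Degree $4$ construction]\label{acth}
For all large $n$, there are $n^{1/7}$-indistinguishable sources $X,Y$ of degree $4$ on $\{0,1\}^n$, with seeds of length $n^{O(1)}$, and a circuit $f$ of depth $O(1)$ and size $n^{O(1)}$, such that
\[
\Pr[f(X)=0]\leq2^{-n^{1/7}}\qquad\mbox{and}\qquad\Pr[f(Y)=1]\leq2^{-n^{1/7}}.
\]
\end{theorem}

The technical core of Theorem \ref{orth} concerns an arbitrary list $g_1,\ldots,g_n$ of polynomials on $\F_2^m$. Define its {\em cells} to be the disjoint sets
\[
A_i=\{x\in\F_2^m:\ g_1(x)=\cdots=g_{i-1}(x)=0,\ g_i(x)=1\},
\]
and let $p_i=U_m(A_i)$.

\begin{theorem}[Cell inequality]\label{main}
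If the $g_i$ have degree at most $d$, then for every integer $r\geq1$,
\[
\sum_{i=1}^n\frac{p_i}{p_i+2^{-r}}\leq\binom r{\leq d}.
\]
\end{theorem}

The proof is in Section \ref{mainS}. Neither $n$ nor $m$ appears in the bound.

\begin{corollary}[Few cells suffice]\label{few}
If the $g_i$ have degree at most $d$, there is a set $S\subset\{1,\ldots,n\}$ with $|S|\leq K(d,\e)$ and $\sum_{i\notin S}p_i\leq\e$.
\end{corollary}
\pf Let $r=r(d,\e)$, $K=K(d,\e)$ and $S=\{i:p_i\geq2^{-r}\}$. The sum in Theorem \ref{main} is at most $K/2$. Each $i\in S$ contributes at least $1/2$, so $|S|\leq K$. Each $i\notin S$ contributes at least $2^{r-1}p_i$, so $\sum_{i\notin S}p_i\leq2^{-r}K\leq\e$ by (\ref{hoef}). \finito

\noindent{\bf Proof of Theorem \ref{orth} using Theorem \ref{main}:}
Apply Corollary \ref{few} to the polynomials that sample $X$, and let $\OR_S$ be the OR of the coordinates in $S$. If $\OR(X)=1$ and $\OR_S(X)=0$, then the seed lies in a cell $A_i$ with $i\notin S$. Also $\OR(Y)\geq\OR_S(Y)$. Therefore
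\begin{equation}\label{red}
E\,\OR(X)-E\,\OR(Y)\leq\e+E\,\OR_S(X)-E\,\OR_S(Y).
\end{equation}
If $k\geq|S|$, the last two terms cancel.

For (b) we use the following result of \cite{BCWZ99}: for $0<\e<1/2$, the OR of $N$ bits is approximated within $\e$ at every point of $\{0,1\}^N$ by a real polynomial of degree at most $C\sqrt{N\log(1/\e)}$. A real polynomial of degree at most $k$ has the same mean on $X$ and on $Y$. So the right side of (\ref{red}) is at most $3\e$. In both parts, exchanging $X$ and $Y$ gives the other inequality. \finito

\section{Applications}\label{appS}

\subsection{Decision lists}

A decision list consists of rules ``if $g_i(x)=1$, output $v_i$'' and a default value. The first rule whose condition holds determines the output.

\begin{corollary}\label{dl}
Consider a decision list whose conditions have degree at most $d$ over $\F_2$. One can delete all but $K(d,\e)$ of its rules while changing the output on at most an $\e$ fraction of the inputs.
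\end{corollary}
\pf Keep the rules indexed by the set $S$ of Corollary \ref{few}. The output can change only on the cells $A_i$ with $i\notin S$. \finito

In particular, every DNF of width $w$ is $\e$-approximated by $K(w,\e)$ of its terms.

\begin{corollary}
Consider a decision list in which each condition reads at most $w$ bits. Its advantage on $2wK(wd,\e)$-indistinguishable sources of degree $d$ is at most $2\e$.
\end{corollary}
\pf On either source, the conditions have degree at most $wd$ in the seed. Keep the union of the two sets of rules given by Corollary \ref{few}. The shortened list errs with probability at most $\e$ on each source, and it reads at most $2wK(wd,\e)$ bits. \finito

\subsection{Secret sharing}

Share a bit by sampling $X$ or $Y$ from Theorem \ref{acth}, and give one coordinate to each of $n$ parties. Any $n^{1/7}$ parties learn nothing. The shares are polynomials of degree $4$ in the secret and the random bits, and all the parties together recover the secret in $\AC$ with exponentially small error. By Theorem \ref{orth}, a scheme with polynomial privacy threshold in which the secret is recovered by OR needs degree $\Omega(\log n)$.

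\subsection{Open questions}

For $\Theta(\sqrt n)$-indistinguishability and OR, our lower bound on the degree is $(\frac12-o(1))\log n$. We do not know the right constant. We also do not know whether Theorem \ref{acth} holds in degree $3$ or less, or for samplers in which each output depends on $O(1)$ seed bits. Our samplers are not of the latter kind.

\section{Fourier transform preliminaries}\label{preS}

For $z\in\F_2^m$ let $\chi_z(x)=(-1)^{\langle z,x\rangle}$. For $f:\F_2^m\to\mathbb R$ let $\widehat f(z)=E_{U_m}f\chi_z$. Parseval's equality reads $\sum_z\widehat f(z)^2=E_{U_m}f^2$. If $Q\subset\F_2^m$ is a linear code, $Q^\bot$ is its dual and $E_{Q+u}f$ is the average of $f$ on the coset $Q+u$. The following identity is the starting point of \cite{Baz15}.

\begin{lemma}[Mean-square error of a random coset \cite{Baz15}]\label{parel}
For every linear code $Q$ and every $f$,
\[
E_{u\sim U_m}\left(E_{Q+u}f-E_{U_m}f\right)^2=\sum_{z\in Q^\bot\setminus\{0\}}\widehat f(z)^2 .
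\]
\end{lemma}
\pf The average of $\chi_z$ on $Q+u$ is $\chi_z(u)$ if $z\in Q^\bot$, and zero otherwise. Hence $E_{Q+u}f-E_{U_m}f=\sum_{z\in Q^\bot\setminus\{0\}}\widehat f(z)\chi_z(u)$. Apply Parseval's equality to this function of $u$. \finito

\section{Proof of Theorem \ref{main}}\label{mainS}

Let $G$ be a uniformly random $m\times r$ matrix over $\F_2$, let $Q=\{Gy:y\in\F_2^r\}$, and let $u\sim U_m$ be independent of $G$. We estimate the number of cells met by $Q+u$ in two ways.

\begin{lemma}[A random coset meets many cells]\label{hit}
If $A\subset\F_2^m$ and $p=U_m(A)$, then $Q+u$ meets $A$ with probability at least $p/(p+2^{-r})$.
\end{lemma}
\pf We may assume $p>0$. Let $f$ be the indicator of $A$ and let $Z=E_{Q+u}f$, so that $EZ=p$. A fixed nonzero $z$ lies in $Q^\bot$ with probability $2^{-r}$. Averaging Lemma \ref{parel} over $G$ gives
\[
E(Z-p)^2=2^{-r}\sum_{z\neq0}\widehat f(z)^2=2^{-r}(p-p^2).
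\]
By the Cauchy--Schwarz inequality, $\Pr[Z>0]\geq(EZ)^2/EZ^2\geq p^2/(p^2+2^{-r}p)$. \finito

\begin{lemma}[Every coset meets few cells]\label{dim}
For every $G$ and $u$, the coset $Q+u$ meets at most $\binom r{\leq d}$ cells.
\end{lemma}
\pf Suppose that it meets $A_{i_1},\ldots,A_{i_N}$, where $i_1<\cdots<i_N$. Choose $y_b\in\F_2^r$ with $Gy_b+u\in A_{i_b}$, and put $h_a(y)=g_{i_a}(Gy+u)$. Then $h_b(y_b)=1$, and $h_a(y_b)=0$ for $a<b$. The matrix $(h_a(y_b))_{a,b}$ is triangular with ones on the diagonal, so $h_1,\ldots,h_N$ are linearly independent. They lie in the space of functions of degree at most $d$ on $\F_2^r$, whose dimension is $\binom r{\leq d}$. \finito

By Lemma \ref{hit}, the expected number of cells met is at least $\sum_ip_i/(p_i+2^{-r})$. By Lemma \ref{dim}, it is at most $\binom r{\leq d}$. This proves Theorem \ref{main}. \finito

\section{Proof of Theorem \ref{acth}}\label{acS}

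The {\em bias} of a random bit $\kappa$ is $E(-1)^\kappa$. Let $L=2^\ell$ be large, and set
\[
k=\lfloor L/\ell^2\rfloor,\quad s=2\ell+2,\quad T=\ell+1,\quad M=s(1+2^T),\quad I=\{-L,\ldots,L-1\}.
\]
Elements of $I$ are represented by $\ell+1$ bits. Call a bit {\em shallow} if it is computed by a formula of fan-in two and depth $O(\log\ell)$ whose leaves are polynomials of degree at most $3$ in the seed. We use the standard fact that multiplication, comparison, parity and selection on $O(\ell)$ bits have such formulas.

The plan is as follows. A hidden index $j\in I$ will control many independent bits, each equal to $1$ with probability $j^2/L^2$. Square nodes and alternating signs are familiar from the dual polynomial for OR \cite{Spa08}. Lemma \ref{wts} supplies weights for $j$ whose alternating moments vanish. Lemmas \ref{cub} and \ref{coin} realize these weights as the bias of a shallow bit. Lemma \ref{enc} replaces shallow bits by polynomials of degree $4$.

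For $0\leq i\leq2\ell$, let $\beta_i$ be $e^{-2^i/L}$ rounded down to a multiple of $2^{-M}$. For $j\in I$, let $\tilde w_j$ be the product of the $\beta_i$ over those $i$ for which the digit of $2^i$ in $j^2$ is $1$. Then $\tilde w_0=1$, each $\tilde w_j$ is a multiple of $2^{-(2\ell+1)M}$, and
\begin{equation}\label{apx}
|\tilde w_j-e^{-j^2/L}|\leq(2\ell+1)2^{-M}\leq e^{-L}.
\end{equation}

\begin{lemma}[Weights]\label{wts}
There are multiples $\delta_j$ of $2^{-(2\ell+1)M}$, with $|\delta_j|\leq2^{-L/2}$ and $\delta_j=0$ unless $1\leq j\leq2k+1$, such that the numbers $w_j=\tilde w_j+\delta_j$ satisfy
\[
\sum_{j\in I}(-1)^jw_jP(j)=0\qquad\mbox{for every real polynomial $P$ of degree at most $2k$.}
\]
\end{lemma}
\pf For complex $\zeta$ with $|\zeta|\leq1$, Poisson summation gives
\[
\sum_{j\in\Z}(-1)^je^{-j^2/L}e^{j\zeta/L}=\sqrt{\pi L}\sum_{\nu\ \mathrm{odd}}\exp\left(\frac{\zeta^2}{4L}+\frac{\sqrt{-1}\,\pi\nu\zeta}2-\frac{\pi^2\nu^2L}4\right).
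\]
Since $\pi^2/4>2$, the right side is $O(\sqrt Le^{-2L})$. On the left, a term with $j\notin I$ has modulus at most $e^{-|j|(|j|-1)/L}\leq e^{1-|j|}$, and these terms add up to less than $9e^{-L}$. So the sum over $j\in I$ has modulus at most $10e^{-L}$ on the unit disc. By Cauchy's estimate for its $t$-th derivative at zero,
\[
\Big|\sum_{j\in I}(-1)^je^{-j^2/L}j^t\Big|\leq10\,t!\,L^te^{-L}.
\]
Since $k\ell=o(L)$, this and (\ref{apx}) give
\begin{equation}\label{mom}
\Big|\sum_{j\in I}(-1)^j\tilde w_jj^t\Big|\leq e^{-L+o(L)}\qquad\mbox{uniformly for }0\leq t\leq2k.
\end{equation}

Let $P_1,\ldots,P_{2k+1}$ be the Lagrange basis polynomials for the nodes $1,\ldots,2k+1$. Each has degree $2k$ and is integral at $2k+1$ consecutive integers, hence at all integers. The absolute values of its coefficients add up to at most $(2k+2)!=e^{o(L)}$. For $1\leq i\leq2k+1$, define
\[
\delta_i=-(-1)^i\sum_{j\in I}(-1)^j\tilde w_jP_i(j).
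\]
This is a multiple of $2^{-(2\ell+1)M}$, and (\ref{mom}) gives $|\delta_i|\leq2^{-L/2}$. The required identity holds for each $P_i$ by the choice of $\delta_i$, and the $P_i$ span the polynomials of degree at most $2k$. \finito

The next lemma uses the familiar device of multiplying the gate equations of a circuit by random bits \cite{EK90,IK00}. The device shrinks the bias exponentially in the number of AND gates. We can afford this because we use it only for digits which are that small anyway. XOR gates and constants are not counted.

\begin{lemma}[Cubics with prescribed bias]\label{cub}
Let $S\geq0$ be an integer and $\sigma=S+s$. For each input $x$, let $\gamma(x)$ be a multiple of $2^{-\sigma(1+2^T)}$ with $|\gamma(x)|<4^{-\sigma}$. Suppose that the sign of $\gamma(x)$ and the binary digits of $|\gamma(x)|$ are computed from $x$ by a circuit with at most $S$ binary AND gates. Then there are polynomials $G_0,\ldots,G_{T-1}$ of degree at most $3$, in $x$ and $O(2^T\sigma)$ further uniform bits, whose biases given $x$ add up to $2^s\gamma(x)$.
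\end{lemma}
\pf For $0\leq h<T$, let $a_h=2^h\sigma$. Let $c_h(x)<2^{a_h}$ be the integer formed by the digits of $|\gamma(x)|$ in positions $\sigma+a_h+1,\ldots,\sigma+2a_h$ after the binary point. These blocks partition the positions $2\sigma+1,\ldots,\sigma(1+2^T)$, so
\[
|\gamma(x)|=\sum_hc_h(x)\,2^{-\sigma-2a_h}.
\]

Fix $h$, and let $\rho$ be a uniform $a_h$-bit integer. Extend the circuit so that it also decides whether $\rho<c_h(x)$. This takes one majority gate per digit, and $\mathrm{maj}(p,q,t)=(p+t)(q+t)+t$ uses one AND gate. After adding dummy gates, there are exactly $N=S+a_h$ AND gates.

Introduce a uniform bit $z_i$ for the output of the $i$-th AND gate, in topological order. Every wire is then an affine function of $(x,\rho,z)$. Let $e_i$ be $z_i$ plus the product of the two inputs of gate $i$. Let $e_0$ be $1$ plus the comparison wire, and let $\eta$ be the sign wire, with $\eta=1$ for negative values. With further uniform bits $y_0,\ldots,y_N$, put
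\[
G_h=\eta+\sum_{i=0}^Ny_ie_i .
\]
The $e_i$ have degree at most $2$, so $G_h$ has degree at most $3$.

The average of $(-1)^{G_h}$ over $y$ vanishes unless all the $e_i$ are zero. Given $x$ and $\rho$, exactly one $z$ satisfies $e_1=\cdots=e_N=0$, namely the correct gate values. For this $z$, $e_0=0$ if and only if $\rho<c_h(x)$. So the bias of $G_h$ has the sign of $\gamma(x)$, and its modulus is
\[
2^{-N}c_h(x)2^{-a_h}=2^sc_h(x)2^{-\sigma-2a_h}.
\]
Summing over $h$ completes the proof. \finito

\begin{lemma}[A shallow coin]\label{coin}
There is a shallow bit $\kappa$, depending on $j\in I$ and $L^{O(1)}$ further uniform bits, whose bias given $j$ is $w_j/2$.
\end{lemma}
\pf We first construct, for each $i$, a shallow bit $\kappa_i$ of bias $\beta_i$. Write $\beta_i=\beta+\gamma$, where $\beta$ is a multiple of $4^{-s}$ and $0\leq\gamma<4^{-s}$. Apply Lemma \ref{cub} to the constant $\gamma$, with $S=0$. Let $\kappa_i$ equal $0$ with probability $\beta$, equal $G_h$ with probability $2^{-s}$ for each $h<T$, and be a fresh uniform bit otherwise. These probabilities are admissible, because
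\[
\beta\leq e^{-1/L}\leq1-\frac1{2L}\qquad\mbox{and}\qquad T2^{-s}\leq\frac1{2L}.
\]
They are multiples of $4^{-s}$, so the choice is made by comparing a uniform $2s$-bit integer with $O(\ell)$ constants. Thus $\kappa_i$ is shallow, and its bias is $\beta+\gamma=\beta_i$.

Use disjoint seed bits for different $i$. Let $\tilde\kappa$ be the XOR of the $\kappa_i$ over those $i$ for which the digit of $2^i$ in $j^2$ is $1$. It is shallow, and its bias given $j$ is $\tilde w_j$.

Now apply Lemma \ref{cub} to $\gamma(j)=\delta_j/2$, with $S=L/8$. We check the hypotheses for large $L$.
\begin{itemize}
\item The indicators of $j=1,\ldots,2k+1$ take $(2k+1)\ell\leq S$ AND gates. The sign and the digits are XORs of these indicators.
\item We have $|\gamma(j)|\leq2^{-L/2}<4^{-\sigma}$.
\item The precision suffices, since $\sigma(1+2^T)=(\sigma/s)M\geq(2\ell+1)M+1$.
\end{itemize}
Call the resulting cubics $G'_h$. Let $\kappa$ equal $\tilde\kappa$ with probability $1/2$, equal $G'_h$ with probability $2^{-s}$ for each $h<T$, and be a fresh uniform bit otherwise. Then $\kappa$ is shallow, and its bias is $\tilde w_j/2+\delta_j/2$. \finito

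The last ingredient is a randomized encoding of formulas, in the style of \cite{IK02,AIK14}. Randomized encodings are also considered for this problem in \cite{BDF22}. We need to control the depth of the decoder, so we give a proof in Appendix \ref{appA}.

\begin{lemma}[Encoding]\label{enc}
Let $F(x)$ be a formula of fan-in two and depth $D$. There is a polynomial map $\mathrm{Enc}(x,\rho)$, with $2^{O(D)}$ coordinates and $2^{O(D)}$ auxiliary bits $\rho$, such that:
\begin{itemize}
\item[i)] each coordinate is either a polynomial of degree at most $3$ in $\rho$, or of the form $\alpha(\rho)x_i+\alpha'(\rho)$ with $\alpha,\alpha'$ affine;
\item[ii)] a fixed circuit of fan-in two and depth $O(D)$ computes $F(x)$ from $\mathrm{Enc}(x,\rho)$;
\item[iii)] for uniform $\rho$, the distribution of $\mathrm{Enc}(x,\rho)$ depends on $x$ only through $F(x)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{acth}:}
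We define a source for each $b\in\{0,1\}$. The source $X$ corresponds to $b=0$, and $Y$ to $b=1$.

\medskip\noindent\underline{One block.}
Choose $j\in I$ uniformly, and sample $\kappa$ as in Lemma \ref{coin}. Define a bit $A$ as follows. If $j\neq0$, let $A=1$ if and only if $\kappa+j+b$ is even. If $j=0$, let $A$ be a fresh uniform bit when $b=0$, and let $A=0$ when $b=1$. Since $w_0=1$, for every $j\in I$ we have
\begin{equation}\label{diff}
\Pr{}_{b=0}[A=1\mid j]-\Pr{}_{b=1}[A=1\mid j]=(-1)^jw_j/2 .
\end{equation}
Take independent uniform integers $R_1,\ldots,R_{L^3}\in\{0,\ldots,L^2-1\}$. Let $V_i=0$ if $A=1$ and $R_i\geq j^2$, and let $V_i=1$ otherwise.

Fix $t$ of the bits $V_i$, where $1\leq t\leq k$. By (\ref{diff}), the probabilities that they are all zero under $b=0$ and under $b=1$ differ by
\[
\frac1{4L}\sum_{j\in I}(-1)^jw_j\left(1-\frac{j^2}{L^2}\right)^t .
\]
This is zero by Lemma \ref{wts}. By inclusion--exclusion, the two distributions of the block $(V_i)_i$ are $k$-indistinguishable.

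If $b=0$, the block is all zero whenever $j=0$ and $A=1$, which has probability $1/(4L)$. If $b=1$, then $A=1$ forces $j\neq0$. So in this case the block is all zero with probability at most $(1-L^{-2})^{L^3}\leq e^{-L}$.

\medskip\noindent\underline{Many blocks.}
Take $L^2$ independent blocks with the same $b$. The two resulting distributions are still $k$-indistinguishable. Consider the test that accepts if some block is all zero. It rejects with probability at most $e^{-L/4}$ when $b=0$, and accepts with probability at most $L^2e^{-L}$ when $b=1$.

\medskip\noindent\underline{Degree $4$.}
Each $V_i$ is shallow. Treating $b$ as one of the leaves, it is computed by the same formula $F$, of depth $O(\log\ell)$, for both values of $b$. Replace each $V_i$ in each block by the encoding of Lemma \ref{enc}, using fresh auxiliary bits. The leaves have degree at most $3$, so by (i) the resulting sources $X,Y$ have degree at most $4$.

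Any $k$ coordinates belong to the encodings of at most $k$ of the bits $V_i$. By (iii), conditioned on the original seed, these encodings are independent, and their distributions depend only on the values of those bits. Hence $X$ and $Y$ are $k$-indistinguishable.

\medskip\noindent\underline{The circuit.}
Cut the decoder in (ii) into $O(1)$ layers of depth $\lfloor\log\ell\rfloor$. Each output of a layer depends on at most $\ell$ of its inputs, so it is a DNF with at most $2^\ell=L$ terms. Thus all the $V_i$ are recovered in constant depth and size $L^{O(1)}$. The test above adds two more levels.

The sources have length $L^5\ell^{O(1)}\leq L^6$. Given a large $n$, take the largest power of two $L$ with $L^6\leq n$, and pad with zeros. Then $k\geq n^{1/7}$, and both error probabilities are at most $2^{-n^{1/7}}$. \finito

\section{Comparison with decision list compression}\label{compS}

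Following work on DNF sparsification \cite{GMR13,LZ19}, Lovett, Wu and Zhang \cite{LWZ21} proved that a decision list whose conditions are conjunctions of at most $w$ literals is $\e$-approximated by $\left(2+\frac1w\log\frac1\e\right)^{O(w)}$ of its rules. Their proof fixes a random set of variables and uses hypercontractivity. It relies on each condition reading few variables, which a polynomial of small degree need not do. Restricting to a random coset preserves the degree, and a second moment then replaces hypercontractivity.

Corollary \ref{dl} extends their theorem from width to degree. It also identifies the constant in the exponent in the two extreme regimes, as the usual threshold examples show.

\begin{lemma}
For fixed $d$, the bound $O(\log^d(1/\e))$ in Corollary \ref{dl} is optimal up to a constant factor. For fixed $\e\leq1/4$, the bound $4^{d+o(d)}$ is optimal. Both statements hold already for DNFs of width $d$.
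\end{lemma}
\pf Consider the OR of all monomials of degree $d$ in $m$ variables. Deleting any term changes the value at one point at least. So for $\e<2^{-m}$, all $\binom md$ terms are needed. This proves the first statement.

Now let $m=2d$ and $a=\lceil2\sqrt d\rceil$. By Hoeffding's inequality, the points of weight between $d$ and $d+a$ have measure at least $\frac12-e^{-4}$. A subset of the terms with error at most $1/4$ must therefore cover at least $4^d/5$ of these points. Each term covers at most $(d+1)^a$ of them, so $4^d2^{-O(\sqrt d\log d)}$ terms are needed. \finito

\appendix
\section{Proof of Lemma \ref{enc}}\label{appA}

We may assume that $F$ consists of AND and NOT gates. We prove by induction on the depth that $aF(x)+a'$ has an encoding as in the lemma, where $a,a'$ are two further variables. In (i) they are counted together with $\rho$. In (iii) they are fixed, and the distribution must depend only on the value of $aF(x)+a'$. Substituting affine forms for $a$ and $a'$ preserves (i), and the lemma is the case $a=1$, $a'=0$.

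If $F=x_i$, output $ax_i+a'$. If $F=1+G$, encode $aG+(a+a')$. If $F=GH$, take fresh bits $\rho_1,\ldots,\rho_6$ and put
\[
\begin{array}{lll}
t_1=aG+\rho_1,\quad&t_2=H+\rho_2,\quad&t_3=\rho_1H+\rho_3,\\[2pt]
t_4=G+\rho_4,&t_5=a\rho_2+\rho_5,&t_6=\rho_5G+\rho_6,
\end{array}
\]
and $t_7=a'+\rho_1\rho_2+\rho_3+\rho_6+\rho_4t_5$. Expanding over $\F_2$ gives
\begin{equation}\label{dec}
t_1t_2+t_3+t_4t_5+t_6+t_7=aGH+a'.
\end{equation}
Output $t_5$ and $t_7$, which do not involve $x$ and have degree at most $3$. Encode $t_1,t_2,t_3,t_4,t_6$ by induction, with disjoint sets of fresh bits. Then (i) holds. The size grows by a constant factor, and by (\ref{dec}) the depth of the decoder grows by a constant.

For (iii), fix $x,a,a'$. For $i\leq6$, the bit $t_i$ is $\rho_i$ plus a function of $\rho_1,\ldots,\rho_{i-1}$. Hence $(t_1,\ldots,t_6)$ is uniform. By (\ref{dec}), the distribution of $(t_1,\ldots,t_7)$ depends only on $aF(x)+a'$. Given $\rho_1,\ldots,\rho_6$, the five inner encodings are independent, and by induction their distributions depend only on the corresponding $t_i$. \finito

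\end{document}
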